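\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\def\db{\bar\partial}
\def\p{\partial}
\def\om{\omega}
\def\Om{\Omega}
\def\th{\theta}
\def\k{\kappa}
\def\a{\alpha}
\def\b{\beta}
\def\e{\varepsilon}
\def\C{{\mathbb C}}
\def\cyl{{\rm cyl}}

\begin{document}

\title[Extensions of classes of arbitrary bidegree]{Extensions with optimal estimates of cohomology classes of arbitrary bidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an $L^2$ extension theorem with optimal constant for Dolbeault classes of arbitrary bidegree on a smooth compact hypersurface of a weakly pseudoconvex, or complete, K\"ahler manifold. In top holomorphic degree it contains the theorem of Koziarz. Nothing is assumed on the curvature of the K\"ahler metric.
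\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\om)$ be a K\"ahler manifold of dimension $n$, and let $E$ and $L$ be holomorphic line bundles on $X$ with smooth Hermitian metrics. Let $s\in H^0(X,E)$ vanish transversally along a compact hypersurface $Y$, and put $A=L\otimes E^{-1}$. Multiplication by $ds$ embeds $\Om^p_Y\otimes A$ in $(\Om^{p+1}_X\otimes L)_{|Y}$. For $p=n-1$ this is the adjunction isomorphism. We study the following

\medskip
\noindent{\bf Problem.} {\it Let $f$ be a $\db$-closed $(p,q)$-form on $Y$ with values in $A$. Is the class of $ds\wedge f$ the restriction of a class in $H^q(X,\Om_X^{p+1}\otimes L)$, and how small can the $L^2$ norm of a representative be?}
\medskip

Much is known when $p=n-1$. The case $q=0$ is the theorem of T.~Ohsawa and K.~Takegoshi~\cite{OT}, whose optimal constant was found by Z.~B\l ocki~\cite{Bl1} and by Q.~Guan and X.~Zhou~\cite{GZ}. For $q\geq1$ and $X$ weakly pseudoconvex, V.~Koziarz~\cite{Ko} extended classes to relatively compact open subsets, with a constant depending on the data. Absolute constants were obtained by B.~Berndtsson~\cite{Be} on compact manifolds, by J.~McNeal and D.~Varolin~\cite{MV} on Stein manifolds, and by J.~Chen and S.~Rao~\cite{CR} under strict positivity. On holomorphically convex manifolds, J.~Cao, J.-P.~Demailly and S.~Matsumura~\cite{CDM} allowed singular metrics and non reduced subspaces. C.~Qing, X.~Zhou and L.~Zhu~\cite{QZZ} have recently proved the optimal estimate in that setting, and they announce one for smooth forms on weakly pseudoconvex manifolds.

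All these results concern $K_X\otimes L$. They use the fact that a semipositive curvature form acts semipositively on $(n,q)$-forms, which is false in general bidegree. The closest result we know in other bidegrees is due to G.~Huang~\cite{Hu}, who extends $(p,q)$-forms from a fibre of a proper submersion. The hypothesis there is the semipositivity of a Weitzenb\"ock operator containing the curvature tensor of $\om$, and the constant is not claimed to be sharp.

Our hypotheses involve only the curvature forms $\th_E=i\Theta(E)$ and $\th_A=i\Theta(L)-i\Theta(E)$.

\begin{theo}\label{main}
Assume that $X$ carries some complete K\"ahler metric, for instance that $X$ is weakly pseudoconvex, and that for some $\a>0$
\begin{equation}\label{hyp}
\th_A\geq0,\qquad \th_A\geq\a^{-1}\th_E,\qquad |s|^2\leq e^{-\a}\qquad\text{on }X.
\end{equation}
Let $0\leq p,q\leq n-1$ and $0<\k\leq1$. Let $f$ be a smooth $\db$-closed $A$-valued $(p,q)$-form on $Y$ such that
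\begin{equation}\label{hypf}
\th_A\wedge f=\th_E\wedge f=0\qquad\text{as forms on }Y.
\end{equation}
If $p<n-1$, assume moreover that
\begin{equation}\label{hypk}
\th_A+\k\th_E\geq0\qquad\text{on }X.
\end{equation}
Then for every $\delta>0$ there is a smooth $\db$-closed $L$-valued $(p+1,q)$-form $F$ on $X$ such that $[F_{|Y}]=[ds\wedge f]$ in $H^q(Y,(\Om_X^{p+1}\otimes L)_{|Y})$ and
\begin{equation}\label{est}
\int_X\frac{|F|^2}{|s|^{2(1-\k)}}\,dV_\om\leq 2\pi\Bigl(\frac1\k+\a\Bigr)e^{-\k\a}\int_Y|f|^2\,dV_{Y,\om}+\delta.
\end{equation}
The constant is optimal for all $n,p,q,\k,\a$.
\end{theo}

Here $F$ is restricted to $Y$ as a $(0,q)$-form with values in $\Om_X^{p+1}\otimes L$. We set $dV_\om=\om^n/n!$, and the forms $dz_I\wedge d\bar z_J$ are orthonormal at a point where $\om=i\sum dz_j\wedge d\bar z_j$.

The inequalities (\ref{hyp}) are the hypotheses of~\cite{Ko}. Condition (\ref{hypf}) is empty if $p=n-1$, if $q=n-1$, or if $A$ and $E$ are flat along $Y$. Since $|f|=|ds\wedge f|/|ds|$, the case $p=n-1$ gives Theorem~1.1 of~\cite{Ko} on the whole of $X$, with a constant at most $2\pi/\k$. That case follows by known methods. The new content is the range $p<n-1$.

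Condition (\ref{hypk}) says that the weight in (\ref{est}) is semipositively curved, and it is automatic if $\th_E\geq0$. One would like to remove it, but we show in Section~\ref{ex} that (\ref{est}) then becomes false. The qualitative statement survives when $X$ is holomorphically convex, in particular when $X$ is compact.

\begin{theo}\label{qual}
If $X$ is holomorphically convex and $(\ref{hyp})$, $(\ref{hypf})$ hold, then $[ds\wedge f]$ is the restriction of a class in $H^q(X,\Om^{p+1}_X\otimes L)$.
\end{theo}

Condition (\ref{hypf}) cannot be omitted from either theorem (Section~\ref{ex}). We do not know whether Theorem~\ref{qual} holds on all weakly pseudoconvex K\"ahler manifolds when $p<n-1$.

\medskip

Let us describe the proof. As in~\cite{Be}, the problem is dual to an inequality for test forms. We do not try to give a sign to the curvature operator. Instead we use it as a derivative: it governs the variation of $L^2$ norms along the metrics $\om+r\th$, which also appear in Girbau's vanishing theorem \cite[Ch.~VII]{De2}. Integrating in $r$ gives a substitute for H\"ormander's estimate in every bidegree, with a logarithmic loss. We apply it on $(X\setminus Y)^N\times\C^*$, with a weight modelled on that of Berndtsson and Lempert~\cite{BL}. The losses are polynomial in $N$, so they disappear on taking $N$-th roots. This use of tensor powers follows B\l ocki's proof of a sharp bound for the Bergman kernel~\cite{Bl2}.

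\medskip

Taking $E$ trivial with metric $e^{-\a}$ and letting $\a\to0$, we obtain a statement for families.

\begin{coro}
Let $z:X\to\Delta$ be a proper holomorphic map from a K\"ahler manifold to the unit disc, submersive along $Y=z^{-1}(0)$. Let $L$ be a semipositive line bundle which is flat along $Y$, for instance the trivial bundle. Then for all $p,q$, every smooth $\db$-closed $L$-valued $(p,q)$-form $f$ on $Y$ and every $\delta>0$, the class of $dz\wedge f$ has a smooth $\db$-closed extension $F$ with
$$\int_X|F|^2dV_\om\leq2\pi\int_Y|f|^2dV_{Y,\om}+\delta.$$
\end{coro}

\section{Preliminary material}

We begin with linear algebra in dimension $d$. Let $\om=i\sum dz_j\wedge d\bar z_j$, $\th=i\sum\lambda_jdz_j\wedge d\bar z_j$ and $u=\sum u_{IJ}dz_I\wedge d\bar z_J$. For each pair $(I,J)$ put $h_j={\bf 1}_I(j)+{\bf 1}_J(j)-1\in\{-1,0,1\}$. Then
\begin{align}
|u|^2_{\om+r\th}\,dV_{\om+r\th}&=\sum_{I,J}|u_{IJ}|^2\prod_j(1+r\lambda_j)^{-h_j}\,dV_\om,\label{dens}\\
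\langle[\th,\Lambda_\om]u,u\rangle&=\sum_{I,J}|u_{IJ}|^2\sum_jh_j\lambda_j.\label{curv}
\end{align}
In particular, if two metrics are within a factor $\Gamma$ of each other, the densities $|u|^2dV$ are within a factor $\Gamma^d$.

\begin{lemma}\label{alg}
If $\th\geq0$ and $\th\wedge u=0$, then $|u|^2_{\om+r\th}\,dV_{\om+r\th}$ is a nonincreasing function of $r\geq0$.
\end{lemma}

\begin{proof}
Write the sum in (\ref{dens}) as $S(r)=\sum S_{IJ}(r)$, and let $\tilde\lambda_j=\lambda_j/(1+r\lambda_j)$. Let $\ell$ be the operator $\th\wedge\cdot$, and $\ell^*$ its adjoint for $\om+r\th$. The commutator $[\ell,\ell^*]$ multiplies $dz_I\wedge d\bar z_J$ by $\sum h_j\tilde\lambda_j^2$. As $\ell u=0$, we have $\langle[\ell,\ell^*]u,u\rangle=|\ell^*u|^2$, so
\begin{equation}\label{comm}
\sum_{I,J}S_{IJ}(r)\sum_jh_j\tilde\lambda_j^2\geq0.
\end{equation}
Hence $S''=\sum S_{IJ}\bigl((\sum h_j\tilde\lambda_j)^2+\sum h_j\tilde\lambda_j^2\bigr)\geq0$.

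As $r\to\infty$, a nonzero term $S_{IJ}$ is equivalent to a positive multiple of $r^{-m}$, where $m=\sum_{\lambda_j>0}h_j$, and $r^2\sum h_j\tilde\lambda_j^2\to m$. By (\ref{comm}), the smallest $m$ that occurs is nonnegative. Thus $S$ is convex and bounded, hence nonincreasing.
\end{proof}

The next proposition is our main tool. It has no restriction on the bidegree.

\begin{prop}\label{flow}
Let $(M,\Om)$ be a complete K\"ahler manifold and $G$ a Hermitian line bundle with curvature form $\th\geq0$. Denote by $\|\cdot\|_r$ the $L^2$ norm for $\Om_r=\Om+r\th$, and let $K>0$. Let $T$ be a smooth $\db$-closed $G$-valued form with $\|T\|_r$ bounded on $[0,K]$. Let $B$ be a smooth $G^{-1}$-valued form of complementary bidegree with $\|B\|_0$ and $\|\db B\|_0$ finite. Then
$$\Bigl|\int_MT\wedge B\Bigr|^2\leq\Bigl(\int_0^K\|T\|_r^2\,dr+K\|T\|_K^2\Bigr)\Bigl(\|\db B\|_0^2+\frac1K\|B\|_0^2\Bigr).$$
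\end{prop}

\begin{proof}
By completeness we may assume that $B$ has compact support. Fix $0<r_0<K$. For $r\geq r_0$ the metric $\Om_r$ is complete and $\th\leq\Om_r/r_0$. The norms $\|\cdot\|_r$ are then equivalent, so the domain of $\db$ does not depend on $r$. Put
$$R(r)=\min_{u\in{\rm Dom}\,\db}\bigl(\|u\|_r^2+K\|T-\db u\|_r^2\bigr)\leq K\|T\|_r^2.$$
The minimum is attained because $\db$ has closed graph. Let $u$ be the minimizer and $w=T-\db u$. Then $u=K\db^*w$, so $\db^*u=0$. Also $\db w=0$, and
$$\|T\|_r^2=\|\db u\|^2_r+\|w\|_r^2+2K^{-1}\|u\|_r^2.$$
The operator $[\th,\Lambda_{\Om_r}]$ is bounded, so the Bochner--Kodaira--Nakano inequality holds on ${\rm Dom}\,\db\cap{\rm Dom}\,\db^*$ \cite[Ch.~VIII]{De2}. Applied to $u$ and to $w$, it gives
$$\langle[\th,\Lambda_{\Om_r}]u,u\rangle_r+K\langle[\th,\Lambda_{\Om_r}]w,w\rangle_r\leq\|\db u\|_r^2+K^{-1}\|u\|_r^2\leq\|T\|_r^2.$$
Use the same $u$ as a competitor at $r-h$. By (\ref{dens}) and (\ref{curv}),
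$$R(r-h)\leq R(r)+h\|T\|_r^2+O(h^2),$$
uniformly for $r_0\leq r-h\leq r\leq K$. Summing over finer and finer subdivisions of $[r_0,K]$, we get
$$R(r_0)\leq\int_{r_0}^K\|T\|_r^2\,dr+K\|T\|_K^2.$$
For the minimizer at $r_0$ we have $\int T\wedge B=\pm\int u\wedge\db B+\int w\wedge B$. Hence
$$\Bigl|\int T\wedge B\Bigr|^2\leq R(r_0)\bigl(\|\db B\|^2_{r_0}+K^{-1}\|B\|^2_{r_0}\bigr),$$
and we let $r_0\to0$.
\end{proof}

We shall also use four known facts.

\begin{prop}\label{known}
\mbox{}
\begin{enumerate}
\item[(a)] {\rm\cite[Lemme 6.9]{De1}} A locally $L^2$ form which is $\db$-closed outside an analytic subset is $\db$-closed.
\item[(b)] {\rm(cf.\ \cite[Lemma 3.1]{Ko})} Let $W$ be a holomorphic vector bundle on $X$. Every smooth $\db$-closed $(0,m)$-form on $Y$ with values in $W_{|Y}$ is the restriction of a smooth compactly supported form $\b$ on $X$ such that $\db\b$ vanishes at every point of $Y$.
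\item[(c)] {\rm\cite[Prop.~3.12]{De3}} On a complete K\"ahler $n$-fold, let $\th$ be the curvature form of a Hermitian line bundle, and let $\eta,\lambda$ be smooth, bounded, positive functions. Suppose that $\Xi=\eta\th-i\p\db\eta-i\lambda^{-1}\p\eta\wedge\db\eta\geq0$. For $K>0$, every $\db$-closed $L^2$ form $T$ of type $(n,q+1)$ can be written $T=\db u+w$ with
$$\int\frac{|u|^2}{\eta+\lambda}+K\int|w|^2\leq\int\bigl\langle([\Xi,\Lambda]+K^{-1})^{-1}T,T\bigr\rangle.$$
\item[(d)] {\rm\cite[Lemma 1.4]{CDM}} On a holomorphically convex manifold, the cohomology groups of coherent sheaves are Hausdorff.
\end{enumerate}
\end{prop}

For (b), take any compactly supported extension $\b_0$. In charts where $Y=\{z_j=0\}$ we have $\db\b_0=d\bar z_j\wedge g_j$ along $Y$. Then $\b=\b_0-\sum\rho_j\bar z_jg_j$ works, where $(\rho_j)$ is a partition of unity near $Y$.

\section{Proof of the theorem}

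Put $X^\circ=X\setminus Y$ and $t=-\a-\log|s|^2$. Then $t\geq0$ and $i\p\db t=\th_E$ on $X^\circ$. Signs written $\pm$ depend only on the bidegrees.

\subsection{Reduction to an inequality for test forms}

Let $\mathcal T$ be the space of smooth compactly supported $A^{-1}$-valued forms $\b$ of bidegree $(n-p-1,n-q-1)$ on $X$ such that $\db\b$ vanishes at every point of $Y$.

\begin{prop}\label{dual}
Under the hypotheses of Theorem~\ref{main}, every $\b\in\mathcal T$ satisfies
$$\Bigl|2\pi\int_Yf\wedge\b\Bigr|^2\leq2\pi\Bigl(\frac1\k+\a\Bigr)\int_Y|f|^2dV_{Y,\om}\int_X|\db\b|^2e^{\k t}dV_\om.$$
\end{prop}

Let us first deduce the existence of $F$ from this. Put $V=\Om_X^{p+1}\otimes L$. For a smooth $V$-valued $(0,q)$-form $F$, the Cauchy formula gives
\begin{equation}\label{res}
\int_Xs^{-1}\db(F\wedge\b)=\pm2\pi i\int_Y\frac{F\wedge\b}{ds}.
\end{equation}
The last integral is the Serre pairing of $F_{|Y}$ with $\b_{|Y}$, the latter being viewed as a $(0,n-q-1)$-form with values in
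$$(\Om_X^{n-p-1}\otimes A^{-1})_{|Y}\simeq K_Y\otimes V^*_{|Y}.$$
It equals $\int_Yf\wedge\b$ when $F_{|Y}=ds\wedge f$. In particular, there is $c=\pm2\pi i$ such that $\int s^{-1}F\wedge\db\b=c\int_Y(F\wedge\b)/ds$ whenever $\db F=0$.

Since $e^{\k t}=e^{-\k\a}|s|^{-2\k}$, Proposition~\ref{dual} and the Hahn--Banach theorem give a measurable form $F_1$ which satisfies (\ref{est}) with $\delta=0$, and
\begin{equation}\label{weak}
\int_Xs^{-1}F_1\wedge\db\b=c\int_Yf\wedge\b\qquad(\b\in\mathcal T).
\end{equation}
Taking $\b$ supported in $X^\circ$ and using Proposition~\ref{known}~(a), we see that $\db F_1=0$ on $X$.

We now replace $F_1$ by a smooth form. If $q=0$ it is already holomorphic. If $q\geq1$, consider the sheaves of $V$-valued $(0,\bullet)$-forms $u$ such that $u$ and $\db u$ are locally $L^2$ for the weight $|s|^{-2(1-\k)}$. By H\"ormander's estimate on balls they form a fine resolution of $\mathcal O(V)$. As $\k>0$, it contains the smooth Dolbeault resolution. Therefore $F_1=F_2+\db u$ with $F_2$ smooth and $u$ a global section of this resolution.

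The weight is locally in the Muckenhoupt class $A_2$, so regularization by convolution converges in the weighted $L^2$ norm. Using a locally finite partition of unity, we find a smooth $u'$ such that $\db(u'-u)$ has arbitrarily small weighted norm on $X$. Then $F=F_2+\db u'$ is smooth, closed, and satisfies (\ref{est}).

For $\b\in\mathcal T$, the form $s^{-1}\db\b$ is bounded, compactly supported, and closed by Proposition~\ref{known}~(a). So it pairs to zero with $\db(u'-u)$, and (\ref{weak}) holds for $F$. Thus $F_{|Y}-ds\wedge f$ pairs to zero with $\b_{|Y}$ for every $\b\in\mathcal T$. By Proposition~\ref{known}~(b) and Serre duality on $Y$, it is exact.

The rest of this section proves Proposition~\ref{dual}. Optimality is proved in Section~\ref{ex}.

\subsection{Estimates near the hypersurface}\label{near}

This subsection does not use (\ref{hypk}). Let $\om_c$ be a complete K\"ahler metric on $X$, and $\rho$ a compactly supported cut-off function equal to $1$ near $Y$. For $C_0$ large,
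$$\widehat\om=C_0\om_c-i\p\db\bigl(\rho\log(1+t)\bigr)$$
is a complete K\"ahler metric on $X^\circ$. Fix $0<\e\leq1$ and put $\om_\e=\om+\e\widehat\om$ and $\om'=\om+\e C_0\om_c$. Near $Y$,
\begin{equation}\label{poinc}
\om_\e=\om'-\frac{\e\th_E}{1+t}+\e\,\frac{i\p t\wedge\db t}{(1+t)^2}.
\end{equation}
Fix $\b\in\mathcal T$ and set
$$P=2\pi\Bigl|\int_Yf\wedge\b\Bigr|,\qquad J=2\pi\int_Y|f|^2_{\om'}dV_{Y,\om'},\qquad D=\int_{X^\circ}|\db\b|^2_{\om_\e}e^{\k t}dV_{\om_\e}.$$
The function $|\db\b|_\om^2e^{\k t}$ is bounded, and $\om+\widehat\om$ has finite volume near $Y$. So $D$ is finite, and we may let $\e\to0$ in $J$ and $D$ by dominated convergence. It is therefore enough to prove
\begin{equation}\label{goal}
P^2\leq IJD\qquad\text{for every fixed }I>\k^{-1}+\a.
\end{equation}
From now on $C$ denotes a constant which may depend on all the data fixed so far, but not on the parameters $N,K,r,y$ below.

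Let $\tilde f$ be a smooth compactly supported form on $X$ whose pull-back to $Y$ is $f$, and put
$$v=\p t\wedge\tilde f,\qquad\om_\cyl=\om+i\p t\wedge\db t.$$
All our integrals take place over a fixed compact set containing the supports of $\tilde f$ and $\b$. On this set
\begin{equation}\label{compare}
C^{-1}(1+t)^{-2}\om_\cyl\leq\om_\e\leq C\om_\cyl,
\end{equation}
and the slab $\{j\leq t\leq j+1\}$ has volume at most $C$ for $\om_\cyl$ and at most $C(1+j)^{-2}$ for $\om_\e$.

If $Y=\{z=0\}$ locally, then $|dz|_\cyl\leq C|z|$. So a smooth form whose pull-back to $Y$ vanishes is $O(e^{-t/2})$ for $\om_\cyl$. Since $\db v=i\th_E\wedge\tilde f-\p t\wedge\db\tilde f$ on $X^\circ$, condition (\ref{hypf}) gives
\begin{equation}\label{small}
|v|_\cyl\leq C,\qquad|\db v|_\cyl\leq Ce^{-t/2}.
\end{equation}

Fix a smooth nondecreasing function $\chi$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. By the Poincar\'e--Lelong formula and (\ref{small}), as $y\to\infty$,
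\begin{align}
Z(y):=\int_{X^\circ}v\wedge\db\bigl(\chi(t-y)\b\bigr)&=\pm2\pi i\int_Yf\wedge\b+O(e^{-y/2}),\label{pair1}\\
\Bigl|\int_{X^\circ}\db\bigl(\chi(t-y)v\bigr)\wedge\b\Bigr|&=P+o(1).\label{pair2}
\end{align}

Let $x\mapsto x_0$ be a smooth retraction of a neighbourhood of $Y$ onto $Y$, and put $\mu'=i\p t\wedge\db t\wedge\om'^{\,n-1}/(n-1)!$. Locally
$$\mu'=(1+O(|z|))\,|z|^{-2}\,i\,dz\wedge d\bar z\wedge dV_{Y,\om'}.$$
Hence the image of $\mu'$ under $t$ has bounded density, and the image of $|f(x_0)|^2_{\om'}\mu'$ has a density tending to $J$ as $t\to\infty$.

\begin{lemma}\label{local}
Let $K\geq1$, $0\leq r\leq K$ and $b\geq0$. Let $a\in[-1,\a^{-1}]$ be such that $\th_a:=\th_A-a\th_E\geq0$ on $X$. Put
$$\om_*=\om_\e+r\th_a+b\,i\p t\wedge\db t,\qquad\Phi=\Bigl(1+\frac Ct\Bigr)|f(x_0)|^2_{\om'}+CK^nt^2e^{-t/2}.$$
In a neighbourhood of $Y$ independent of $K,r,a,b$,
$$|v|_*^2\,dV_*\leq\Phi\mu',\qquad|\db t\wedge v|_*^2\,dV_*\leq\frac{\Phi\mu'}{b+\e(1+t)^{-2}}.$$
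\end{lemma}

\begin{proof}
Let $H=\ker\p t$, let $\nu$ be a unit normal to $H$ for $\om_*$, and let $\mu_*=i\p t\wedge\db t\wedge\om_*^{n-1}/(n-1)!$. In an orthonormal frame one reads
\begin{equation}\label{frame}
\begin{aligned}
|v|_*^2dV_*&=\bigl(|\tilde f_{|H}|_*^2+|(\bar\nu\lrcorner\tilde f)_{|H}|_*^2\bigr)\mu_*,\\
|\db t\wedge v|_*^2dV_*&=|\p t|_*^2\,|\tilde f_{|H}|_*^2\,\mu_*.
\end{aligned}
\end{equation}
By (\ref{poinc}), $\om_*=\om^\flat+b'i\p t\wedge\db t$, where $b'=b+\e(1+t)^{-2}$ and $\om^\flat$ is within a factor $1+C/t$ of $\om'+r\th_a$. In particular $|\p t(\nu)|^2=|\p t|_*^2\leq1/b'$.

The vector $\nu$ is also normal to $H$ for $\om^\flat$, and $|\p t|^2_{\om^\flat}\geq e^t/(CK)$. Therefore $|\nu|^2_\om\leq CKt^2e^{-t}$. As $\mu_*\leq CK^{n-1}\mu'$, the term containing $\bar\nu$ is at most $CK^nt^2e^{-t}\mu'$.

The distribution $H$ is the kernel of the covariant derivative of $s$, so it extends smoothly across $Y$, where it equals $T_Y$. For fixed $r$ and $a$, consider the function
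$$|\tilde f_{|H}|^2_{\om'+r\th_a}\,\frac{(\om'+r\th_a)^{n-1}_{|H}}{\om'^{\,n-1}_{|H}}.$$
It is smooth near $Y$, with gradient at most $CK^n$. On $Y$ it is at most $|f|^2_{\om'}$, by (\ref{hypf}) and Lemma~\ref{alg}. The distance from $x$ to $x_0$ is $O(e^{-t/2})$, and $\om_*=\om^\flat$ on $H$. Both estimates follow.
\end{proof}

\subsection{Construction of forms on a large power of $X$}

In this subsection and the next two we assume (\ref{hypk}). Thus $\th_a\geq0$ for all $a\in[-\k,\a^{-1}]$.

Choose a smooth convex function $k$ on $\mathbb R$ such that
$$k(x)=-\k x\ \text{ for }x\leq0,\qquad k'(x)=\a^{-1}\ \text{ for large }x,\qquad\int_{\mathbb R}e^{-k}\leq I.$$
It suffices to smooth the corner of $\max(-\k x,(x-x_1)/\a)$ for a small $x_1>0$. With $\gamma=\frac12\min(\k,\a^{-1})$ we have $e^{-k(x)}\leq Ce^{-2\gamma|x|}$.

Let $N$ be a large integer, and put
$$K=e^{N^2},\qquad g(y)=N^{-4}g_0(y-N^4),\qquad g_0(x)=\log(1+e^x)-2x.$$
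Then $0<g''\leq1$, $g''\geq C^{-1}N^{-4}$ on $[N^4,N^4+1]$, and
\begin{equation}\label{g}
-2y/N^4\leq g(y)\leq4-y/N^4\qquad(y\geq-1).
\end{equation}

Let $M=(X^\circ)^N\times\C^*$, with points $(x_1,\dots,x_N,\tau)$, and let $y=\log|\tau|^2$. An index $j$ denotes pull-back by the projection to $x_j$, or to $(x_j,\tau)$. We give $M$ the complete K\"ahler metric
$$\Om=\sum_j(\om_\e)_j+i\p y\wedge\db y.$$
We give $G=\bigotimes_jA_j$ the product metric multiplied by $e^{-W}$, where
$$W=\sum_jk(y-t_j)+g(y).$$
With $k'$ and $k''$ evaluated at $y-t_j$, its curvature form is
$$\th=\sum_j\Bigl((\th_A)_j-k'(\th_E)_j+k''\,i\p(y-t_j)\wedge\db(y-t_j)\Bigr)+g''\,i\p y\wedge\db y.$$
Hence $\th\geq g''\,i\p y\wedge\db y\geq0$. We shall apply Proposition~\ref{flow} to
\begin{align*}
T&=\db\bigl(\chi(y-N^4-1)\,\p y\wedge v_1\wedge\dots\wedge v_N\bigr),\\
B&=\chi(Ny)\,\xi_1\wedge\dots\wedge\xi_N,\qquad\xi=\db\bigl(\chi(t-y)\b\bigr),
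\end{align*}
where $\xi$ is a form on $X^\circ\times\C^*$. Their bidegrees, $(N(p+1)+1,Nq+1)$ and $(N(n-p-1),N(n-q))$, are complementary. Write $T=T'+T''$, where
$$T'=\chi'(y-N^4-1)\,\db y\wedge\p y\wedge v_1\wedge\dots\wedge v_N$$
and $T''$ collects the $N$ terms containing some $\db v_j$.

\subsection{Estimates of the norms}

\begin{lemma}\label{norms}
For $N$ large and $0\leq r\leq K$:
\begin{enumerate}
\item[(a)] $\|\db B\|_0^2\leq CND^N$ and $\|B\|_0^2\leq C^N$;
\item[(b)] $\|T''\|_r^2\leq e^{-\gamma N^4/2}$;
\item[(c)] $\|T'\|_r^2\leq C\,m_N^N/(1+rN^{-4})$, where $m_N$ is independent of $r$ and tends to $IJ$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The form $\xi$ is closed, and it equals $\db\b$ for $y\leq0$ because $t\geq0$. So
$$\db B=N\chi'(Ny)\,\db y\wedge(\db\b)_1\wedge\dots\wedge(\db\b)_N.$$
This is supported in $\{-1/N\leq y\leq0\}$. There the weight of $G^{-1}$ is $e^W=e^{g-\k Ny}\prod e^{\k t_j}\leq C\prod e^{\k t_j}$, which gives the first bound.

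Next, $\xi=\chi'(t-y)(\db t-\db y)\wedge\b+\chi(t-y)\db\b$. The first term lives on the slab $\{y-1\leq t\leq y\}$, where $|\db t|_{\om_\e}\leq C(1+t)$. On the support of the second, $e^{k(y-t)}\leq Ce^{\k t}$ for $y\geq-1$. Hence, uniformly for $y\geq-1$,
$$\int_{X^\circ}|\xi|^2e^{k(y-t)}dV_{\om_\e}\leq C.$$
We have $|\xi_1\wedge\dots\wedge\xi_N|\leq(N+1)\prod|\xi_j|$, and $\int_{-1}^\infty e^g\,dy\leq CN^4$ by (\ref{g}). The second bound follows.

(b) Let $\Om_\cyl=\sum(\om_\cyl)_j+i\p y\wedge\db y$, $d=nN+1$ and $\sigma=\sum|y-t_j|$. On the support of $T''$ we have $y\geq N^4$. By (\ref{compare}) and the formula for $\th$, the metrics $\Om_r$ and $\Om_\cyl$ are there within a factor
$$\Gamma=CNK(1+\max t_j)^2\leq CNK(1+y)^2(1+\sigma)^2.$$
Since $(1+\sigma)^{2d}\leq(Cd)^{2d}e^{\gamma\sigma}$, we have
$$\Gamma^d\leq\exp\bigl(CN^3+CN\log(1+y)+\gamma\sigma\bigr).$$
Moreover $e^{-W}\leq C^Ne^{-2\gamma\sigma+2y/N^4}$. By (\ref{small}), $|T''|_\cyl\leq C^N\sum e^{-t_j/2}$, the weight being left out. Integrating slab by slab, we get
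$$\|T''\|_r^2\leq\int_{N^4}^\infty e^{CN^3+CN\log(1+y)+2y/N^4}\Bigl(\int_0^\infty e^{-t-\gamma|y-t|}dt\Bigr)dy.$$
The inner integral is at most $Ce^{-\gamma y}$, as $\gamma\leq1/2$. For $N$ large, the other factor is at most $e^{\gamma y/4}$ on $[N^4,\infty)$. This proves (b).

(c) On a slice $\{\tau={\rm const}\}$, the metric $\Om_r$ is the product of $N$ copies of the metric $\om_*$ of Lemma~\ref{local}, taken at each point with $a=k'(y-t)$ and $b=rk''(y-t)$. Also $|\p y|^2_{\Om_r}\leq1/(1+rg'')$. The second identity in (\ref{frame}), with $y$ in place of $t$, gives
$$\|T'\|_r^2\leq C\int_{N^4}^{N^4+1}\frac{m(r,y)^N}{1+rg''(y)}\,dy,\qquad m(r,y)=\int_{X^\circ}|v|_*^2e^{-k(y-t)}dV_*.$$
By (\ref{compare}) and (\ref{small}), the region $\{t\leq y/2\}$ contributes at most $(CKy^2)^ne^{-\gamma y}$ to $m(r,y)$, and this tends to $0$. On $\{t\geq y/2\}$ we use Lemma~\ref{local}. There $1/t$ and $K^nt^2e^{-t/2}$ tend to $0$ uniformly. So this region contributes at most $J\int_{\mathbb R}e^{-k}+o(1)\leq IJ+o(1)$.
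\end{proof}

\subsection{Passing to the limit}

We may assume $P>0$. Since $T'$ contains $\db y\wedge\p y$, only the restriction of $B$ to the slices enters $T'\wedge B$. By Fubini's theorem and (\ref{pair1}),
$$\Bigl|\int_MT'\wedge B\Bigr|=2\pi\Bigl|\int\chi'(y-N^4-1)Z(y)^Ndy\Bigr|=(2\pi+o(1))P^N.$$
By Lemma~\ref{norms}, $|\int T''\wedge B|\leq C^Ne^{-\gamma N^4/4}=o(P^N)$. The same lemma gives
$$\int_0^K\|T\|_r^2dr+K\|T\|_K^2\leq CN^6m_N^N+CKe^{-\gamma N^4/2}.$$
Proposition~\ref{flow} now yields, for $N$ large,
$$P^{2N}\leq C\bigl(N^6m_N^N+e^{N^2-\gamma N^4/2}\bigr)\bigl(ND^N+C^Ne^{-N^2}\bigr).$$
Taking $N$-th roots and letting $N\to\infty$, we obtain $P^2\leq IJD$. This proves (\ref{goal}) under (\ref{hypk}).

\subsection{The case $p=n-1$}

Here (\ref{hypk}) is not assumed. We use the twisted estimate, with auxiliary functions of the kind introduced in~\cite{Bl1,GZ}. Let $\a_1=I-\k^{-1}>\a$, and for $x\geq0$ put
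$$U=\a_1+\frac{1-e^{-\k x}}\k,\qquad Q=\a\a_1+\int_0^xU,\qquad\eta=\frac QU,\qquad\lambda=\frac{\eta'U}{U'}.$$
The function $U^2\eta'=U^2-QU'$ is positive at $0$, and its derivative $UU'-QU''$ is positive. So $\eta\geq\a$ and $\lambda>0$. Also $\a\leq U\leq I$ and $U/(\eta+\lambda)=U'=e^{-\k x}$.

For $y\geq1$, evaluate these functions at $t_y=\int_0^t(1-\chi(x-y))dx\leq\min(t,y)$, and multiply the metric of $A$ by $U(t_y)$. Using $(\eta U)'=U$, one finds that the form $\Xi$ of Proposition~\ref{known}~(c) is
$$\Xi=\eta\th_A-(1-\chi(t-y))\th_E+\chi'(t-y)\,i\p t\wedge\db t\ \geq\ \chi'(t-y)\,i\p t\wedge\db t.$$
The inequality comes from (\ref{hyp}).

Apply that proposition on $(X^\circ,\om_\e)$ to
$$T=\db(\chi(t-y)v)=\chi'(t-y)\db t\wedge v+\chi(t-y)\db v.$$
The first term contributes at most $I\int\chi'(t-y)|v|^2dV_{\om_\e}\leq IJ+o(1)$ as $y\to\infty$, by Lemma~\ref{local} with $r=b=0$. The second tends to $0$ in $L^2$, by (\ref{compare}) and (\ref{small}). Thus, for fixed $K$, we have $T=\db u+w$ with
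$$\int|u|^2e^{-\k t}dV_{\om_\e}+\a K\int|w|^2dV_{\om_\e}\leq IJ+o(1).$$
The forms $u$, $\db u$, $\b$ and $\db\b$ are $L^2$ for the complete metric $\om_\e$, so we may integrate by parts against $\b$. With (\ref{pair2}) this gives $P^2\leq IJ(D+C/K)$. Letting $K\to\infty$ proves (\ref{goal}), and with it Proposition~\ref{dual}.\qed

\section{The holomorphically convex case}

We prove Theorem~\ref{qual}. Let $F_0$ extend $ds\wedge f$ as in Proposition~\ref{known}~(b). For the exact sequence
$$0\to\Om_X^{p+1}\otimes A\xrightarrow{\ s\ }\Om_X^{p+1}\otimes L\to(\Om_X^{p+1}\otimes L)_{|Y}\to0,$$
the coboundary of $[ds\wedge f]$ is the class of $s^{-1}\db F_0$. By (\ref{res}), its pairing with a smooth, closed, compactly supported form $\b$ is $\pm2\pi i\int_Yf\wedge\b$. By Proposition~\ref{known}~(d), such forms separate the classes of $H^{q+1}(X,\Om_X^{p+1}\otimes A)$. So we must show that $P=0$ when $\db\b=0$.

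The manifold $X$ is weakly pseudoconvex, so Section~\ref{near} applies. Let $k_0$ be a smooth convex function which vanishes on $(-\infty,-1]$, with $k_0'\leq\a^{-1}$, with $k_0''$ bounded, and with $k_0''>0$ on $[0,1]$. For $y$ large, multiply the metric of $A$ on $X^\circ$ by $e^{-k_0(y-t)/y}$. This factor is bounded above and below independently of $y$, since $t\geq0$. The new curvature form is
$$\th_A-y^{-1}k_0'\th_E+y^{-1}k_0''\,i\p t\wedge\db t,$$
which is semipositive by (\ref{hyp}).

Apply Proposition~\ref{flow} on $(X^\circ,\om_\e)$ with $K=y^3$, $T=\db(\chi(t-y)v)$ and $B=\b$. On the support of $\chi'(t-y)$, Lemma~\ref{local} applies with $b\geq r/(Cy)$ and $\Phi\leq C$. Together with (\ref{compare}) and (\ref{small}), this gives
$$\|T\|_r^2\leq\frac{Cy^2}{1+r}+e^{-y/2}\qquad(0\leq r\leq K).$$
As $\db\b=0$, we get $|\int T\wedge\b|^2\leq Cy^2\log y/y^3$. By (\ref{pair2}), $P=0$.\qed

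\section{Sharpness of the constant and of the hypotheses}\label{ex}

\subsection{The constant}

Let $X=\C\times Y$ with the flat metric, where $Y$ is a complex torus. Let $s=z$ be the coordinate of $\C$, and let $f\neq0$ be a constant $(p,q)$-form. Put $\varphi=j^{-1}\log(1+|z|^{2j})$, and give the trivial bundles $E$ and $L$ the metrics $e^{-\a-\varphi}$ and $e^{-(1+1/\a)\varphi}$. Then (\ref{hyp}), (\ref{hypf}) and (\ref{hypk}) hold.

Let $F$ extend the class of $dz\wedge f$. Averaging $F$ over the translations of $Y$ keeps the class and does not increase the norm. The coefficient of $dz\wedge f$ in the average is holomorphic in $z$, and equals $1$ at $0$. By the mean value inequality, the ratio of the two integrals in (\ref{est}) is at least
$$e^{-\k\a}\int_\C|z|^{-2(1-\k)}e^{-(\k+1/\a)\varphi}\,i\,dz\wedge d\bar z.$$
As $j\to\infty$, this tends to $2\pi(\k^{-1}+\a)e^{-\k\a}$. This completes the proof of Theorem~\ref{main}.

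\subsection{The condition on $f$}

Let $Y$ be a curve of genus $g\geq2$. Let $L$ on $Y\times\Delta$ be a family of line bundles with $L_0=K_Y$ and $L_z\not\simeq K_Y$ for $z\neq0$. After shrinking $\Delta$, the bundle $L$ has a metric of positive curvature. So (\ref{hyp}) and (\ref{hypk}) hold with $s=z$ and $E$ trivial.

Take $p=q=0$. If $F$ extends $dz\wedge f$, its $dz$-component is a section of $L$ extending $f$. This cannot happen for all $f$, because $h^0(L_0)=g$ while $h^0(L_z)=g-1$ for $z\neq0$. Hence (\ref{hypf}) cannot be omitted.

\subsection{The condition on the weight}

We show that (\ref{est}) can fail without (\ref{hypk}), already for $n=2$, $(p,q)=(0,1)$ and $\k=1$.

Let $Y=\C/(\mathbb Z+i\mathbb Z)$, with coordinate $w$ and $x={\rm Re}\,w$. Let $X$ be the unit disc bundle in a line bundle of constant negative curvature on $Y$, and let $e^\psi$ be the squared norm. Then $\sigma=i\p\db\psi$ is a positive multiple of $i\,dw\wedge d\bar w$ on $X^\circ$. Let $s$ be the tautological section, with $|s|^2=e^{\psi-\a}$, and let $L=E$ and $f=d\bar w$. Conditions (\ref{hyp}) and (\ref{hypf}) hold for every $\a>0$, and $X$ is holomorphically convex. The number $J=2\pi\int_Y|f|^2dV_Y$ does not depend on the K\"ahler metric.

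Choose a nonzero real function $u_0\in C_c^\infty(-\infty,0)$. For small $\e>0$, put
$$u=u_0(\psi)\cos2\pi x,\qquad\zeta=dw+\e\p u,\qquad\b=dw-e^\psi\zeta,\qquad\xi=\db\b.$$
The form $\b$ is smooth on $\overline X$, vanishes on the boundary, and restricts to $dw$ on $Y$. Since $\p\zeta=0$,
$$e^{-\psi}\xi\wedge\bar\xi=d\bigl(e^\psi\zeta\wedge(\p\psi\wedge\bar\zeta+\p\bar\zeta)\bigr)+e^\psi\sigma\wedge i\zeta\wedge\bar\zeta.$$
The boundary term does not depend on $\e$, and $\sigma\wedge dw=0$. Computing directly at $\e=0$, we obtain
\begin{equation}\label{HR}
-\int_Xe^{-\psi}\xi\wedge\bar\xi=J-c\,\e^2,\qquad c=\int_Xe^\psi\sigma\wedge i\p u\wedge\db u>0.
\end{equation}

We now choose the metric so that $\xi$ is almost primitive. The K\"ahler form $\om_0=\sigma+i\p\db e^\psi$ is diagonal in the frame $(\p\psi,dw)$, so $\om_0\wedge\db(e^\psi dw)=0$. Let $\Upsilon=e^\psi\,i\p\psi\wedge\db\psi\wedge dw\wedge d\bar w$. For a real function $a$ of $(\psi,x)$, a direct computation gives
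$$\om_0\wedge\db(e^\psi\p u)=m(\psi)\cos(2\pi x)\,\Upsilon,\qquad i\p\db a\wedge\db(e^\psi dw)=\tfrac12a_{\psi x}\Upsilon,$$
where $m$ is real and has compact support in $(-\infty,0)$. Take
$$a=-\frac1\pi\sin(2\pi x)\int_{-\infty}^\psi m,\qquad\om=\om_0+\e\,i\p\db a.$$
For small $\e$, the form $\om$ is K\"ahler on $\overline X$. Moreover $\om\wedge\xi=O(\e^2)$, and $\om\wedge\xi$ vanishes near $Y$. On a surface, $|\xi|^2dV_\om=-\xi\wedge\bar\xi+|\Lambda_\om\xi|^2dV_\om$. So by (\ref{HR}) we can fix $\e$ such that
$$D:=\int_X|\xi|^2e^{-\psi}dV_\om=J-c\,\e^2+O(\e^4)<J.$$

Let $F$ be any smooth, closed, square integrable extension of $[ds\wedge f]$. By (\ref{res}), $|\int s^{-1}F\wedge\xi|=J$. Here one cuts off near the boundary of $X$, which produces no error in the limit since $\b$ vanishes there. The Cauchy--Schwarz inequality gives
$$\int_X|F|^2dV_\om\geq e^{-\a}J^2/D.$$
As $D$ does not depend on $\a$, this exceeds $(1+\a)e^{-\a}J$ for small $\a$. So (\ref{est}) fails for small $\delta$.

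\end{document}
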